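\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Open pieces of spheres and Tingley's problem]{Open pieces of the unit sphere of a JB$^*$-triple and Tingley's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a non-empty connected open subset of the unit sphere of an arbitrary JB$^*$-triple $E$. We prove that every isometry from $U$ onto an open subset of the boundary of a convex body in a real Banach space $Y$ extends uniquely to an affine homeomorphism from $E$ onto $Y$. If $Y$ is a complex Banach space, the extension is an isometry. Among the consequences, every isometry from a connected open piece of the unit sphere of $K(H,H')$, however small, onto an open piece of the unit sphere of a complex Banach space extends to a surjective real linear isometry.
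\end{abstract}

\maketitle

\section{Introduction}

In 1987 D. Tingley asked whether a surjective isometry $f:S(X)\to S(Y)$ between the unit spheres of two Banach spaces must be the restriction of a real linear map \cite{Ti}. Completing the work of A.M. Peralta and R. Tanaka \cite{PT}, F.J. Fern\'andez-Polo and Peralta answered the question affirmatively when $X$ and $Y$ are weakly compact JB$^*$-triples \cite{FP}. Later results allow $Y$ to be any real Banach space, with $X$ a unital C$^*$-algebra \cite{MO}, a JBW$^*$-triple \cite{BCFP,KP}, a weakly compact JB$^*$-triple \cite{Pe}, or a plane \cite{Ba}. A recent preprint of OpenAI solves the problem for all Banach spaces \cite{OA}. In finite dimensions, J. Nakamura and Tanaka treat isometries between the boundaries of arbitrary convex bodies \cite{NT}.\smallskip

All these theorems concern maps defined on the whole sphere or boundary. The theorem of P. Mankiewicz which motivates them is local: a surjective isometry between connected open subsets of normed spaces extends to an affine isometry \cite{Man}. Its analogue for open subsets of spheres is false for general Banach spaces (see Remark \ref{r sharp}). Open pieces of spheres appear in the work of J. Cabello S\'anchez \cite{Ca} and Y. Ma \cite{Ma}, but there the isometry is globally defined and is assumed to be linear or affine on the piece.\smallskip

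In this note we prove the local statement for all JB$^*$-triples (Theorem \ref{t main}). Compared with the main theorem of \cite{FP}, weak compactness is dropped, the second space is an arbitrary complex Banach space, and the isometry need only be given on an arbitrarily small connected open set. The extension is then an affine isometry, and translations do occur. For real target spaces we obtain an affine homeomorphism, which is the best possible conclusion. We use none of the global extension theorems quoted above.\smallskip

Section \ref{s2} contains the statement and shows that its hypotheses are needed. Antipodal points and whole faces are not available in a small piece of the sphere, and Section \ref{s3} develops the properties of short chords which replace them. The extension is built in Section \ref{s4}. Near points of Fr\'echet smoothness, we show that the circles generated by minimal tripotents are mapped to ellipses. At points whose norm is not concentrated in a single Cartan factor of the bidual, we construct a H\"older continuous derivative and show that its exponent can always be doubled.\smallskip

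We do not know whether the JB$^*$-triple in Theorem \ref{t main}$(a)$ and $(b)$ can be replaced by an arbitrary complex Banach space.

\subsection{Background on JB$^*$-triples}

Functionals and operators are real linear unless otherwise stated, and complex duals are identified with real duals by taking real parts. We write $\mathcal B_X$ for the closed unit ball and $B(x,r)$ for an open ball. A functional $\omega$ \emph{norms} $h$ if $\|\omega\|=1$ and $\omega(h)=\|h\|$. We put $\lambda_t=\exp(it)$.

We follow \cite{FP} for the definitions of JB$^*$-triples, tripotents, Peirce spaces $E_k(e)$ and the contractive Peirce projections $P_k(e)$. The bidual of a JB$^*$-triple $E$ is a JBW$^*$-triple. We shall use the following known facts.

\begin{enumerate}[(F1)]
\item For a minimal tripotent $e\in E^{**}$ write $P_2(e)x=\varphi_e(x)e$ and $\psi_e=\re\varphi_e$. The $\psi_e$ are exactly the extreme points of $\mathcal B_{E^*}$. We have $\|\alpha e+w\|=\max\{|\alpha|,\|w\|\}$ for $w\in E_0^{**}(e)$. If $\|x\|=\psi_e(x)=1$, then $x=e+P_0(e)x$, and we call $e$ a \emph{peak} of $x$ \cite{FR}. Every $x\in S(E)$ has a peak.

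\item The weak$^*$-closed ideal generated by a minimal tripotent is a Cartan factor $C$, called a \emph{factor} of $E^{**}$, and $E^{**}=C\oplus^\infty C^\perp$. We write $x=x_C+x^C$ accordingly. Then $\|x_C\|=\sup_{e\in C}\psi_e(x)$. The span $\mathcal F$ of the minimal tripotents consists of finite combinations of mutually orthogonal ones. The formula $\langle x,e\rangle=\psi_e(x)$ defines a real bilinear form on $E^{**}\times\mathcal F$, which is an inner product on $\mathcal F$. The space $E_1^{**}(e)$ has rank at most two, and its tripotents are sums of at most two minimal ones. Hence every $k\in E_2^{**}(e)\oplus E_1^{**}(e)$ is a combination of at most five minimal tripotents, with coefficients bounded by $\|k\|$. See \cite[\S2]{FR} and \cite[\S2]{DF}.

\item Two minimal tripotents in the same factor lie in a \emph{block}. By this we mean a subtriple $J$ isomorphic to $\mathbb C$, $M_{1,2}(\mathbb C)$, $M_2(\mathbb C)$ or the symmetric matrices $S_2(\mathbb C)$, whose minimal tripotents are minimal in $E^{**}$. This is \cite[Lemma 3.10]{FP}, the rank one case being trivial. On $J$ we have $\langle x,k\rangle=\re\operatorname{tr}(xk^*)$.

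\item The subtriple generated by one element is isomorphic to a commutative C$^*$-algebra in which that element is positive \cite{Ka}. The resulting functional calculus commutes with triple homomorphisms, and injective triple homomorphisms are isometric.

\item A JB$^*$-triple whose bidual is a Cartan factor is elementary \cite[\S3]{BC}. Thus, if $C$ is a factor with $E\cap C\neq\{0\}$, all minimal tripotents of $C$ lie in $E$.

\item For $\|a\|<1$, the M\"obius map $g_a(x)=a+\mathbf B(a,a)^{1/2}(I+L(x,a))^{-1}x$ is a bijection of the open unit ball, with inverse $g_{-a}$. Here $\mathbf B$ is the Bergman operator \cite{Ka}.
\end{enumerate}

The minimal tripotents of a block $J$ form a compact connected homogeneous real analytic manifold. A polynomial identity valid on an open part of it is therefore valid on all of it, and every open part spans $J$. As there are only four types of blocks, we obtain:
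\begin{enumerate}[(F7)]
\item Let $e_0\in C$ be minimal and $\varepsilon>0$. Every minimal tripotent of $C$ is a real combination of minimal tripotents in $B(e_0,\varepsilon)$, and the $\ell_1$-norm of the coefficients is bounded in terms of $\varepsilon$ only.
\end{enumerate}

By local reflexivity \cite[Proposition 6.7]{He}, there are an ultrapower $\widehat E$ and a linear isometry $j:E^{**}\to\widehat E$ which is the identity on $E$ and satisfies $Qj=I$. Here $Q$ denotes the weak$^*$ limit along the ultrafilter.

\section{The local Tingley problem for JB$^*$-triples}\label{s2}

A \emph{convex body} is a closed convex set with non-empty interior. A JB$^*$-triple is \emph{prime} if any two non-zero closed ideals have non-zero intersection. Elementary JB$^*$-triples, such as $K(H,H')$, and Cartan factors are prime.

\begin{theorem}\label{t main}
Let $E$ be a JB$^*$-triple, and let $\Sigma$ be the boundary of a convex body in a real Banach space $Y$. Let $U\subseteq S(E)$ be non-empty, connected and relatively open. Suppose $f$ is an isometry from $U$ onto a relatively open subset of $\Sigma$. Then the following statements hold:
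\begin{enumerate}[$(a)$]
\item $f$ extends uniquely to a real affine homeomorphism from $E$ onto $Y$;
\item If $Y$ is a complex Banach space, the extension is an isometry;
\item Suppose $\Sigma=S(Y)$. If $U=S(E)$, or if $E$ is prime and $Y$ is complex, the extension is a real linear isometry.
\end{enumerate}
\end{theorem}

Since $\lambda_tx+\lambda_{-t}x=2(\cos t)x$, every non-empty open subset of $S(E)$ has a convex hull with non-empty interior. An affine map is therefore determined by its values on such a set. By connectedness, $(a)$ will follow once we show that $f$ agrees with an affine homeomorphism near each point of $U$.

We distinguish three kinds of points. An element $x\in S(E)$ is \emph{regular} if $x=e+w$, where $e=e(x)$ is a minimal tripotent in $E$, $w\in E_0(e)$ and $\|w\|<1$. We use the same word for positive multiples of such elements, and in $E^{**}$. We call $x\in S(E)$ \emph{elementary} if $\|x^C\|<1$ for some factor $C$. The non-elementary points form a closed subset $Z$ of $S(E)$. Regular points, elementary points and points of $Z$ are treated in Propositions \ref{p regular}, \ref{p elementary} and \ref{p Z}, respectively. Statements $(b)$ and $(c)$ are proved in Subsection \ref{ss complex}.

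\begin{remark}\label{r sharp}
The theorem is sharp in several respects.
\begin{enumerate}[$(i)$]
\item For real $Y$ the extension need not be isometric. The norm $\max\{|\zeta|,\frac34(|\re\zeta|+|\im\zeta|)\}$ on $\mathbb C$ agrees with the modulus near $\pm1$ and $\pm i$. Hence the identity is isometric on a short arc about $1$.
\item Let $E=Y=\mathbb C\oplus^\infty\mathbb C$. Near $(1,0)$, the map $(\lambda,w)\mapsto(\lambda,w+\frac12)$ shows that the extension need not be linear. Taking the identity near $(1,0)$ and $(\lambda,w)\mapsto(\lambda,-w)$ near $(-1,0)$ shows that connectedness is needed.
\item The isometry $\lambda\mapsto(\lambda,|\re\lambda|)$ from $S(\mathbb C)$ into $S(\mathbb C\oplus^\infty\mathbb C)$ shows that the range must be open.
\item Statement $(a)$ fails for general real spaces. Give $\mathbb R^2\times\mathbb R$ the norm whose unit ball is the sum of the Euclidean ball and $\{0\}\times[-1,1]$. Then $\|(h,t)\|=|h|$ for $|t|\le|h|$, so the sphere near $(0,2)$ projects isometrically onto a disc. Small translations of the disc lift to isometries which are not affine.
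\end{enumerate}
\end{remark}

We fix some notation for the rest of the paper. After a translation, $\Sigma=\{q=1\}$ for a Lipschitz sublinear functional $q\geq0$. We always work near a fixed point of $U$. We choose $0<r<1$ such that $f$ maps $S(E)\cap B(z,r)$ onto $\Sigma\cap B(f(z),r)$ for all $z$ near that point. The letter $K$ and the symbol $O(\cdot)$ involve constants which are uniform in these $z$.

For $v\in\Sigma$, let $q'(b)$ be the right derivative of $q(v+tb)$ at $t=0$. Then $q'(b+tv)=q'(b)+t$. We call $b$ \emph{tangent} at $v$ if $q'(b)=0$, and use the same terminology on $S(E)$. We observe that
\begin{equation}\label{e tangent}
q'(n)\geq0\hbox{ and }q'(-n)\geq0\ \Longrightarrow\ n\hbox{ is a difference of two tangent vectors.}
\end{equation}
Indeed, choose $\theta\in[0,1]$ with $c:=\theta q'(n)=(1-\theta)q'(-n)$, and take $\theta n-cv$ and $(\theta-1)n-cv$. This applies to every $n$ in the kernel of a supporting functional at $v$.

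\section{Geometric properties of minimal tripotents and short chords}\label{s3}

For operators, part $(a)$ of our first lemma is a case of Parrott's theorem \cite{Pa}.

\begin{lemma}\label{l moebius}
Let $e$ be a minimal tripotent in a JB$^*$-triple $M$.
\begin{enumerate}[$(a)$]
\item $\dist(x,M_0(e))^2=|\varphi_e(x)|^2+\|P_1(e)x\|^2$ for every $x\in M$.
\item If $\kappa>0$, $w\in M_0(e)$ and $\|w\|\le1-\kappa$, then
$$0\le\|e+w+h\|-1-\psi_e(h)\le K(\kappa)\|h\|^2\qquad(h\in M).$$
\item For every $x\in\mathcal B_M$ there is $w_0\in\mathcal B_{M_0(e)}$ such that
$$\|x-s(e+w_0)\|\le1-s\psi_e(x)+Ks^2\qquad(0\le s\le\tfrac12),$$
where $K$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\alpha|<1$ we have $\mathbf B(\alpha e,\alpha e)^{1/2}=(1-|\alpha|^2)P_2(e)+\sqrt{1-|\alpha|^2}P_1(e)+P_0(e)$. Let $y_1\in M_1(e)$ and $w_1\in M_0(e)$. By the Peirce rules, $g_{\alpha e}$ sends $y_1+w_1$ to
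\begin{equation}\label{e moebius}
\alpha e+\sqrt{1-|\alpha|^2}\,y_1+w_1-\overline\alpha\{y_1,e,y_1\},
\end{equation}
and $g_{-\alpha e}$ sends it back. Thus \eqref{e moebius} has norm less than $1$ if and only if $\|y_1+w_1\|<1$. It follows that one side of $(a)$ is less than $1$ exactly when the other is, and $(a)$ follows by homogeneity.

$(b)$ We may assume $0<\|h\|\le\kappa/4$. Put $\mu^2=|1+\varphi_e(h)|^2+16\kappa^{-2}\|h\|^2$, and write $(e+w+h)/\mu$ in the form \eqref{e moebius}. Then $\|y_1\|\le\kappa/4$ and $\|w_1\|\le1-\kappa/2+\kappa^2/16$. Hence $\|e+w+h\|<\mu$, which gives $(b)$.

$(c)$ Let $x=\alpha e+y+w$ be the Peirce decomposition, and put $w_0=\alpha w-\{y,e,y\}$. By continuity we may assume $\|x\|<1$. Writing $x$ as in \eqref{e moebius}, we get $w_0=\alpha w_1-\{y_1,e,y_1\}$. Apply $P_0(e)$ to \eqref{e moebius}, with $\alpha$ replaced by scalars approaching the unit circle. This gives $\|\lambda w_1-\{y_1,e,y_1\}\|\le1$ for $|\lambda|=1$, so $\|w_0\|\le1$ by convexity. Finally, $e+w_0=\alpha x+e-\{x,e,x\}$, and therefore $x-s(e+w_0)=(1-s\alpha)g_{-se}(x)+O(s^2)$.
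\end{proof}

Part $(a)$ implies
\begin{equation}\label{e near}
\|x-e-P_0(e)x\|\le2\sqrt{1-\psi_e(x)}\qquad(\|x\|\le1).
\end{equation}

\begin{lemma}\label{l open}
The regular points of a JB$^*$-triple form an open set, on which $x\mapsto e(x)$ is continuous.
\end{lemma}

\begin{proof}
Let $x_0=e_0+w_0$ be regular, with $\|w_0\|\le1-\kappa$. Let $e$ be a peak of a nearby unit vector $x$. Since $\|x_0-\kappa e_0\|\le1-\kappa$, we have $1-\psi_e(e_0)\le\|x-x_0\|/\kappa$. Thus $e$ and $e_0$ lie in a block, where $\|e-e_0\|^2\le2-2\psi_e(e_0)$. For $x$ close to $x_0$ we get $\|x-e\|<1$. Then $e$ is the norm limit of the odd powers of $x$, so it belongs to the triple.
\end{proof}

\begin{lemma}\label{l continuation}
Let $R$ be a linear homeomorphism of $E$, and let $h\in E^{**}$ be regular, with $e(h)$ in the factor $C$. If $R^{**}$ preserves norms on a neighbourhood of $h$, then $\psi_eR^{-1}$ is an extreme point of $\mathcal B_{E^*}$ for every minimal $e\in C$.
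\end{lemma}

\begin{proof}
For $e$ near $e(h)$, the element $h_e=\|h\|e+P_0(e)h$ is regular and close to $h$. The norm is then differentiable at $R^{**}h_e$, with derivative $\psi_eR^{-1}$. This functional is therefore extreme, say $\psi_eR^{-1}=\langle\cdot,\Theta e\rangle$. On any block $J$ containing $e(h)$, this formula extends $\Theta$ to a linear map $J\to\mathcal F$. The identities $\{k,k,k\}=k$ and $\langle k,k\rangle=1$ characterize minimal tripotents in $\mathcal F$. They hold for $k=\Theta e$ when $e$ is near $e(h)$, and hence for all minimal $e\in J$. We conclude by (F3).
\end{proof}

We now turn to the map $f$. The next lemma says that $\Sigma$ is nowhere close to a cone with vertex $f(z)$.

\begin{lemma}\label{l transversal}
Let $v=f(z)$ and $y\in\Sigma\cap B(v,3r/4)$. For all small $\eta>0$, uniformly in $z$ and $y$, there is $y'\in\Sigma$ with $\|y'-y\|\le\eta$ and $q(\frac{v+y'}2)\le1-\eta^7$.
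\end{lemma}

\begin{proof}
Let $x_1,x_2\in S(E)$ be at a small distance $d$. We say that the pair can be \emph{prolonged with error $\varepsilon$} if, after possibly interchanging $x_1$ and $x_2$, there is $x_3\in S(E)$ with
$$\|x_3-x_2\|\le d+\varepsilon\quad\hbox{and}\quad\|x_3-x_1\|\geq2d-\varepsilon.$$

\emph{Every pair can be prolonged with error $O(d^2)$.} Choose $e$ with $\psi_e(x_1-x_2)=d$. Interchanging the points and changing the sign of $e$ if necessary, we have $\psi_e(x_2)\geq-d$. By Lemma \ref{l moebius}$(c)$, some $p_0=x_2-d(e+w_0)\in E^{**}$ has norm at most $1+O(d^2)$. The point $p_1=2x_2-x_1$ has norm at least $1$. Every $p\in[p_0,p_1]$ satisfies $\|p-x_2\|\le d$ and $\psi_e(x_1-p)=2d$, and one of them has norm $1+O(d^2)$. A suitable normalized coordinate of $jp$ serves as $x_3$.

\emph{For small $d$, a pair $x_1$, $x_2=\lambda x_1$ cannot be prolonged with error $O(d^4)$.} Otherwise let $a_k=\varphi(x_k)$, where $\varphi$ is a complex functional norming $x_3-x_1$. From $d|a_1|=|a_2-a_1|$ we get $|a_1|\geq1-O(d^3)$. The parallelogram law gives $|a_3-2a_2+a_1|=O(d^{5/2})$. Since $|2a_2-a_1|=|a_1|\sqrt{1+2d^2}$, we obtain $|a_3|>1$, which is impossible.

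Suppose now that the conclusion fails, and put $\delta=\eta^7$. For each $y'\in\Sigma$ with $\|y'-y\|\le\eta$ there is then a functional $\chi\le q$ with $\chi(v),\chi(y')\geq1-2\delta$. Let $d=c\eta$ for a small constant $c$, and let $t=d^2$. Put $y_1=y$ and $y_2=f(\lambda f^{-1}(y))$, where $|\lambda|=1$ and $|\lambda-1|=d$.

The points $b_k=v+t(y_k-v)$, $k=1,2$, are within $O(\delta)$ of $\Sigma$. We transport the first assertion by $f$. After a possible interchange, it yields $b_3\in\Sigma$ with
$$\|b_3-b_2\|\le td+O(d^6)\quad\hbox{and}\quad\|b_3-b_1\|\geq2td-O(d^6).$$
Put $u=v+(b_3-v)/t$ and $y_3=u/q(u)$. If $c$ is small, then $\|y_3-y\|\le\eta$. Using the functional $\chi$ associated with $y_3$, we get
$$(1-2\delta)(1-t+tq(u))\le\chi(b_3)\le1=q(b_3)\le1-t+tq(u).$$
Hence $y_3=u+O(d^4)$. Thus $f^{-1}(y_3)$ prolongs the pair $f^{-1}(y),\lambda f^{-1}(y)$ with error $O(d^4)$, a contradiction.
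\end{proof}

We call a minimal tripotent $e\in E^{**}$ \emph{$\kappa$-accessible} at $z$ if there is $p\in S(E^{**})$ with
$$z-p=\rho(e+w),\qquad 0<\kappa\le\rho\le r/2,\quad w\in E_0^{**}(e),\quad\|w\|\le1-\kappa.$$
We set $\beta_0=1/18$.

\begin{proposition}\label{p chord}
Let $e$ be $\kappa$-accessible at $z$. For $0<s\le s_0(\kappa)$ there is $\omega\in\mathcal B_{Y^*}$ such that
$$|\omega(f(x)-f(z))-\psi_e(x-z)|\le K(\kappa)s^{\beta_0}\|x-z\|\qquad(x\in S(E),\ \|x-z\|\le s).$$
If the above point $p$ lies in $E$, then also $\omega(f(z)-f(p))\geq\|z-p\|-2s^{\beta_0}$.
\end{proposition}

\begin{proof}
Write $s=\eta^9$ and $v=f(z)$. We extend $f$ and $q$ coordinatewise to the ultrapowers, and put $y=f(jp)$. If $\widehat x\in\widehat E$ is within $K\eta$ of $jp$, the function
$$h\mapsto\|z+h-\widehat x\|-\rho-\psi_e(h)\qquad(h\in E)$$
is convex. By Lemma \ref{l moebius}$(b)$ it is $O(\eta)$ for $\|h\|\le\sqrt\eta$. On that ball it therefore differs from its value at $0$ by $O(\sqrt\eta\|h\|)$. Consequently, for all $u\in\widehat Y$ with $q(u)=1$ and $\|u-y\|\le K\eta$,
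\begin{equation}\label{e robust}
\|f(x)-u\|-\|v-u\|=\psi_e(x-z)+O(\sqrt\eta\,\|x-z\|)\qquad(\|x-z\|\le s).
\end{equation}

Choose $y'\in\widehat Y$ by applying Lemma \ref{l transversal} coordinatewise, and let $\omega$ norm $k=v-y'$. The convex function $t\mapsto q(v-tk)$ equals $1$ at $0$ and at $1$, and is at most $1-\eta^7$ at $\frac12$. It is thus at most $1-2\eta^8$ at $1-\eta$, and at least $1+2\eta^8$ at $1+\eta$. So for $\|x-z\|\le\eta^9$ there is $t\in(1-\eta,1+\eta)$ such that $y''=f(x)-tk$ satisfies $q(y'')=1$. Since $\omega$ norms both $v-y'$ and $f(x)-y''$,
$$\|f(x)-y''\|-\|v-y''\|\le\omega(f(x)-v)\le\|f(x)-y'\|-\|v-y'\|.$$
Now apply \eqref{e robust} to $y'$ and $y''$, and restrict $\omega$ to $Y$. The last statement follows from $\|y-y'\|\le\eta$.
\end{proof}

\section{Synthesis of an affine extension}\label{s4}

\subsection{Regular points}

\begin{proposition}\label{p regular}
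Near every regular point $x_0\in U$, the map $f$ agrees with an affine homeomorphism from $E$ onto $Y$.
\end{proposition}

\begin{proof}
We decrease $r$ so that $W=S(E)\cap B(x_0,4r)$ lies in $U$ and consists of regular points with $\|x-e(x)\|<1-r$. We may also assume that every functional $\chi\le q$ which takes the value $1$ at a point of $f(W)$ is positive on $f(W)$.\smallskip

\emph{Step 1: tangent maps.} Let $x\in W$, $e=e(x)$ and $v=f(x)$. Fix a small $t>0$. Apply Proposition \ref{p chord} with $p_\pm=x+(\lambda_{\pm t}-1)e$, and let $\omega=\omega_++\omega_-$ be the sum of the resulting functionals. The sum of the two corresponding functionals on $E$ is a multiple of $\psi_e$. By Lemma \ref{l moebius}$(b)$, $\psi_e(x'-x)=O(\|x'-x\|^2)$ on $S(E)$. Hence $\omega(b-v)=O(s^{\beta_0}\|b-v\|)$ for $b\in\Sigma\cap B(v,s)$. Moreover,
$$\omega(v-f(p_+))\geq2\|x-p_+\|-\|p_+-p_-\|-4s^{\beta_0},$$
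so $\|\omega\|$ stays bounded below as $s\to0$. Taking $b=(v+h)/q(v+h)$, we obtain
$$\omega(h)-(q(v+h)-1)\,\omega(v)=O(s^{\beta_0}\|h\|)$$
for small $h$. Thus $|\omega(v)|$ is bounded below, and $q$ is Fr\'echet differentiable at $v$. Let $\chi_x$ be its derivative.

A tilde will denote ultrapowers along a fixed free ultrafilter on $\mathbb N$. Rescaling $f$ about $x$ by the factors $n$ gives a surjective isometry $D_x:\ker\widetilde\psi_e\to\ker\widetilde\chi_x$. It is linear by the Mazur--Ulam theorem. Suppose $y\in W$, that $y-x$ is regular, and that $\omega$ norms $f(y)-f(x)$. Then $\omega(f(x)-f(x'))\le\|y-x'\|-\|y-x\|$ for $x'\in W$, and hence
\begin{equation}\label{e chordid}
\omega D_x=\psi_{e(y-x)}\quad\hbox{on }\ker\widetilde\psi_e.
\end{equation}

\emph{Step 2: a quotient of dimension at most three.} Fix $c_0\in S(E)\cap B(x_0,r)$ and put $e=e(c_0)$. For $t\in I=(-r,r)$ let
$$c_t=c_0+(\lambda_t-1)e,\qquad F_t=\{c_t+k:k\in E_0(e),\ \|k\|<r\}\subseteq W.$$
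For $x\in F_s$ let $\ell_x=\{\omega\in Y^*:\omega D_x=\psi_{i\lambda_se}\}$. If non-empty, this is an affine line with direction $\chi_x$, at distance $1$ from the origin.

Let $s<t$ and $\delta=(t-s)/2$. We call $x\in F_s$ and $y\in F_t$ \emph{linked} if $\|P_0(e)(x-y)\|<2\sin\delta$. In that case $y-x$ is regular, with $e(y-x)=i\lambda_{s+\delta}e$. By \eqref{e chordid}, any $\omega$ norming $b=f(y)-f(x)$ satisfies
$$\omega/\cos\delta\in\ell_x\cap\ell_y.$$
The lines $(\cos\delta)\ell_x$ and $(\cos\delta)\ell_y$ meet the open unit ball, so neither $\chi_x$ nor $\chi_y$ vanishes at $b$. Thus $\chi_x(b)<0<\chi_y(b)$.

It follows that $\omega$ is the endpoint of the segment $(\cos\delta)\ell_x\cap\mathcal B_{Y^*}$ in the direction $-\chi_x$. So $\omega$ is determined by $x$ and $t$, and likewise by $y$ and $s$. The linked pairs form an open convex subset of $F_s\times F_t$. Hence $\omega=\omega_{s,t}=\omega_{t,s}$ depends only on $s$ and $t$. In turn, $\ell_x=\ell_s$ and $\chi_x=\chi_s$ depend only on $s$.

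The $\chi_s$ are pairwise independent, and $\ell_s$ meets $\ell_t$ at a point of norm $1/\cos\delta$. So no three of these lines are concurrent, and they all lie in one affine plane $P$. Let $\pi:Y\to G$ be the quotient map with $G^*=\operatorname{span}P$. Then $\dim G\in\{2,3\}$. By uniqueness of supporting functionals, $t\mapsto\chi_t\in G^*$ is continuous.

We claim that $\pi f$ is constant on $F_s$. Clearly $\chi_sf$ and $\omega_{s,t}f$ are. For $x\in F_s$ and $y=x+c_t-c_s$ we have
$$0\le(\chi_s-\chi_t)(f(x))\le(\chi_t-\chi_s)(f(y)-f(x))\le|t-s|\,\|\chi_t-\chi_s\|.$$
So a cluster point of $(\chi_t-\chi_s)/\|\chi_t-\chi_s\|$, as $t\to s$, vanishes on $f(F_s)$. Together with $\chi_s$ and $\omega_{s,t}$ it spans $G^*$, which proves the claim.

Write $\pi f(F_s)=\{\gamma(s)\}$, $a_s=D_{c_s}(i\lambda_se)$, $\tau_s=\pi a_s$ and $G_s=\ker\chi_s\subseteq G$. Then $\|\tau_s\|=1$, $\gamma'=\tau$ almost everywhere, and $\|\gamma(t)-\gamma(s)\|=2\sin\delta$. By continuity, $\gamma(t)-\gamma(s)\in G_m$ for some $m\in(s,t)$.\smallskip

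\emph{Step 3: $\dim G=2$.} Otherwise there is $c\in G$ with $P=\{\omega:\omega(c)=1\}$. It lies in every plane $G_t$. The map $\pi D_{c_t}$ is a metric surjection onto $G_t$ which vanishes on $\widetilde{E_0(e)}$. By Lemma \ref{l moebius}$(a)$, $G_t$ is Euclidean, and the elements of $\ell_t$ act on it as the inner product with $\tau_t$. Choose $\xi\in G^*$ with $\|\xi\|=\|c\|$ and $\xi(c)=\|c\|^2$. On each $G_t$, it is the inner product with $c$. Hence $\xi(\tau_t)=1$ for all $t$, and $\xi(\gamma(t)-\gamma(s))=2\delta$. Computing instead in a plane $G_m$ containing this chord, we get
$$\xi(\gamma(t)-\gamma(s))=2\sin\delta\ \omega_{s,t}(c)=\sin2\delta,$$
a contradiction.\smallskip

\emph{Step 4: $\gamma$ is an arc of an ellipse.} The $G_m=\mathbb R\tau_m$ are now distinct lines. Thus $\chi_m\gamma$, which has a strict maximum at $m$, is strictly monotone on each side of $m$. Let $s\mapsto\overline s$ be the involution exchanging points at which $\chi_m\gamma$ has the same value. It is continuous on an interval about $m$. The chords $\gamma(\overline s)-\gamma(s)$ lie in $G_m$, so $\xi_m=\omega_{s,\overline s}$ does not depend on $s$, and
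\begin{equation}\label{e width}
\xi_m(\tau_s)=\cos\tfrac{\overline s-s}2\qquad(s\neq m).
\end{equation}
Near a given $s$, we may use two values of $m$ with independent $\xi_m$. Hence $\tau$ is continuous. If $\gamma$ is of class $C^k$, $k\geq1$, then so is the involution away from $m$, by the implicit function theorem. By \eqref{e width}, so is $\tau$. Therefore $\gamma$ is of class $C^\infty$.

By \eqref{e width}, the function $u(t)=\xi_m(\tau_t)$ satisfies $u(m)=1$, $u'(m)=0$ and $u''(m)=-1$. The norm of $G$ is differentiable at the normalized chord $\tau_m$, with derivative $\xi_m$. If $\tau'_m$ were zero, we would get $1=\|\tau_t\|=u(t)+o((t-m)^2)$, which is false. Hence $\tau''=-\tau+b\tau'$ for a smooth real function $b$, and $u''=-u+bu'$.

Write $u(t)=\cos\theta$, where $t=t(\theta)$ is smooth, $t(0)=m$ and $t'(0)=1$. Equation \eqref{e width} says that $t(\theta)-t(-\theta)=2\theta$. So $t'=1+\nu$, where $\nu=a\theta+c\theta^3+O(\theta^5)$ is odd. The differential equation for $u$ becomes
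\begin{align*}
(1+\nu)\,b(t)&=-\frac{\nu'}{1+\nu}-(2\nu+\nu^2)\cot\theta\\
&=-3a-(5c+a^3-\tfrac23a)\theta^2+(2ac+a^4+\tfrac13a^2)\theta^3+O(\theta^4).
\end{align*}
The terms of order $0$ and $1$ give $b(m)=-3a$ and $b'(m)=b(m)^2/3$. The latter holds for every $m$, so $b(t)=-3a/(1+a(t-m))$. Consequently,
$$(1+\nu)\,b(t)=-3a+\tfrac32a^3\theta^2-3a(c+\tfrac12a^3)\theta^3+O(\theta^4).$$
Comparing coefficients, we get $5(c+\frac12a^3)=\frac23a$ and $5a(c+\frac12a^3)=-\frac13a^2$. Hence $a=0$, and $\tau''=-\tau$.

We can therefore identify $G$ with $\mathbb C$ in such a way that $\gamma(t)=\lambda_t+\zeta_0$. On the lines $G_m=\mathbb Ri\lambda_m$, the norm of $G$ is the modulus. The functionals $\omega_{s,t}(\zeta)=\im(\overline{\lambda_{s+\delta}}\,\zeta)$ have norm one. So $|\zeta|\le K\|\zeta\|$ on $G$, with $K$ depending only on $r$.\smallskip

\emph{Step 5: $f$ is affine on faces.} Let $L_s$ be the closed span of $f(F_s)-f(F_s)$. Let $x\in F_s$ and $y\in F_t$ be linked, $m=(s+t)/2$, and $x'\in F_m$. Then
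$$f(y)-f(x)=D_{x'}(2\sin\delta\ i\lambda_me+h),\qquad h\in\ker\widetilde\varphi_e.$$
This vector has norm $2\sin\delta$, so $h\in\widetilde{E_0(e)}$ by Lemma \ref{l moebius}$(a)$. Thus $L_s,L_t\subseteq D_{x'}\widetilde{E_0(e)}$, which implies
\begin{equation}\label{e direction}
\liminf_n\ n\dist\big(f(x')+\tfrac1nk,\ f(F_m)\big)=0\qquad(k\in L_s\cup L_t).
\end{equation}
In particular $L_s,L_t\subseteq L_m$. It follows that $L=L_s$ does not depend on $s$.

Let $u\in f(c_m)+L$ with $\|u-f(c_m)\|<r/4$. Apply Ekeland's principle \cite{Ek} to $\|f(\cdot)-u\|$ on the closed ball of radius $3r/4$ about $c_m$ in $F_m$. It gives a point $x'$ with $\|x'-c_m\|<r/2$ such that $\|f(y)-u\|\geq\|f(x')-u\|-\frac12\|y-x'\|$ on that ball. By \eqref{e direction} with $k=u-f(x')$, this forces $f(x')=u$.

Hence $f$ maps the open ball of radius $r/4$ about $c_m$ in $c_m+E_0(e)$ onto the corresponding ball in $f(c_m)+L$. By Mankiewicz's theorem it is affine there, and $D_{c_m}\widetilde{E_0(e)}=\widetilde L$.\smallskip

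\emph{Step 6: $\varphi_ef^{-1}$ is affine.} Let $d(\cdot)=\dist(\cdot,\widetilde L)$ on $\widetilde Y$. Lemma \ref{l moebius}$(a)$ gives
$$d(ta_m+k)^2=t^2+d(k)^2\qquad(t\in\mathbb R,\ m\in I,\ k\in\ker\widetilde\pi).$$
If $d(k)>0$, a functional $\omega\le d$ with $\omega(k)=d(k)$ must therefore vanish on every $a_m$. Let the seminorm $N$ be the supremum of all $\omega\le d$ vanishing on every $a_m$. Then
$$d(u)^2=|\pi u|^2+N(u)^2\qquad\hbox{whenever }\pi u\in\textstyle\bigcup_mG_m.$$
In particular, $N(f(c_t)-f(c_0))=0$.

Let $x\in S(E)\cap B(c_0,2r_1)$, where $r_1<r/100$ is small and depends only on $r$. Put $\zeta=\pi f(x)-\zeta_0$. For $r/20<t<r/10$ we have $\zeta-\lambda_t\in\bigcup_mG_m$. By Step 5, $\dist(x,c_t+E_0(e))=\dist(f(x),f(c_t)+L)$, that is,
$$|\varphi_e(x)-\lambda_t|^2+\|P_1(e)x\|^2=|\zeta-\lambda_t|^2+N(f(x)-f(c_0))^2.$$
As $t$ runs through an interval, we conclude that $\varphi_e(x)=\pi f(x)-\zeta_0$.\smallskip

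\emph{Step 7: conclusion.} Let $W_1=S(E)\cap B(x_0,r_1)$, and let $C$ be the factor containing $e_0=e(x_0)$. Suppose $x_1,\dots,x_n\in W_1$, $\sum t_k=0$ and $\sum t_kf(x_k)=0$. We shall show that $h=\sum t_kx_k$ is zero.

By (F5), every minimal $e$ near $e_0$ equals $e(c_0)$ for $c_0=e+P_0(e)x_0\in W_1$. Step 6 and (F7) give $h_C=0$.

Let $A:E_0(e_0)\to L$ be the linear isometry given by Step 5 at $x_0$. Put $h_k=x_k-x_0$ and $b_k=f(x_k)-f(x_0)$. Then $\|b_k+Aw\|=\|h_k+w\|$ for $w\in E_0(e_0)$ with $\|w\|<r/4$. By Goldstine's theorem in $\mathbb Rh_k+E_0(e_0)$, we have $\|b_k+A^{**}w\|\le\|h_k+w\|$ for $w\in C^\perp$ with $\|w\|\le r/8$. Thus $b_k'=b_k-A^{**}(h_k^C)$ satisfies
$$\|A^{**}w\pm b'_k\|\le\|w\|\qquad(w\in C^\perp,\ \|w\|=r/16).$$
So every functional norming a non-zero element of $A^{**}(C^\perp)$ annihilates all $b_k'$. Since $A^{**}(h^C)=-\sum t_kb_k'$, we get $h^C=0$.

Therefore $f^{-1}$ extends to an affine map on the affine hull of $f(W_1)$. By Step 2, $f(W_1)$ contains the endpoints of a chord passing through $\{q<1\}$. Nearby parallel chords also have their endpoints in $f(W_1)$, so its convex hull has non-empty interior. The affine map is thus defined and continuous on $Y$. It is onto, because its range contains $W_1$. Its linear part sends $\ker\chi_{x_0}$ isometrically into $\ker\psi_{e_0}$. Being onto, it is also injective.
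\end{proof}

\subsection{Elementary points}

\begin{proposition}\label{p elementary}
Near every elementary point $z\in U$, the map $f$ agrees with an affine homeomorphism from $E$ onto $Y$.
\end{proposition}

\begin{proof}
Let $\|z^C\|<1$. By (F4), $E\cap C\neq\{0\}$, so all minimal tripotents of $C$ lie in $E$. For small $\delta>0$, let $\mathcal M$ be the set of those with $\psi_e(z)>1-\delta$.

We claim that $\mathcal M$ is path connected. It suffices to check this inside a block. For $\mathbb C$ and $M_{1,2}(\mathbb C)$ we have a spherical cap. For $M_2(\mathbb C)$ and $S_2(\mathbb C)$ we may assume, after an automorphism, that $\langle z,k\rangle=\re(s_1k_{11}+s_2k_{22})$ with $s_1\geq s_2\geq0$. A minimal tripotent has the form $\xi\eta^{t}$ for unit vectors $\xi,\eta$, which are equal in the symmetric case. Without decreasing the functional, we can rotate phases until $\xi=(\cos a,\sin a)$ and $\eta=(\cos b,\sin b)$, with $a,b\in[0,\pi/2]$. The value is then $\frac{s_1+s_2}2\cos(a-b)+\frac{s_1-s_2}2\cos(a+b)$, and it does not decrease as $(a,b)$ is scaled down to $(0,0)$. This proves the claim.

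The points $\sigma(e)=e+(1-\delta)P_0(e)z$, $e\in\mathcal M$, form a connected set of regular points. By \eqref{e near} they lie within $O(\sqrt\delta)$ of $z$. So Proposition \ref{p regular} gives the same affine map at all of them. Every $x\in S(E)\cap B(z,\delta)$ has a peak $e\in\mathcal M$, and the segment $(x,\sigma(e)]$ consists of regular points of $U$. Hence $f$ agrees with that affine map at $x$.
\end{proof}

\subsection{Non-elementary points}

\begin{lemma}\label{l span}
Let $z\in Z$, and let $s>0$ be smaller than a suitable absolute constant. There are $x_1,x_2\in S(E)\cap B(z,s)$ with $\|2z-x_1-x_2-\frac s2z\|\le s^2$. If a bounded operator $\Phi$ on $E$ satisfies $\|\Phi(x-z)\|\le\varepsilon s$ on $S(E)\cap B(z,s)$, then $\|\Phi\|\le K\varepsilon$.
\end{lemma}

\begin{proof}
Let $C$ contain a peak of $z$. Both $z-\frac s2z_C$ and $z-\frac s2z^C$ have norm one. We take for $x_1,x_2$ suitable normalized coordinates of their images under $j$. It follows that $\|\Phi z\|\le4\varepsilon+2s\|\Phi\|$. For $\|h\|\le\frac14$, write $z+sh=\mu x$ with $\mu>0$ and $x\in S(E)$. Then $sh=\mu(x-z)+(\mu-1)z$, so $\|\Phi\|\le K(\varepsilon+\|\Phi z\|)$.
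\end{proof}

\begin{proposition}\label{p derivative}
For $z\in Z\cap U$ there is a linear homeomorphism $\Lambda_z:Y\to E$ with $\|\Lambda_z\|\le1$ and
\begin{equation}\label{e derivative}
\|\Lambda_z(f(x)-f(z))-(x-z)\|\le K\|x-z\|^{1+\beta_0}\qquad(x\in U).
\end{equation}
If $p\in S(E)\cap B(z,r/2)$ and $z-p$ is regular, then $\psi_{e(z-p)}\Lambda_z(f(z)-f(p))=\|z-p\|$.
\end{proposition}

\begin{proof}
Let $e\in C$ be minimal, and recall that $\|z^C\|=1$. If $\|z_C\|\le\frac12$, then $e$ is accessible by means of $p=z-\frac r2e$. If $\psi_e(z)\geq\theta>0$, apply Lemma \ref{l moebius}$(c)$ to $z_C$ in $C$. The point $p=z-\rho(e+(1-\frac\theta2)w_0)$ has norm one for small $\rho=\rho(\theta)$, so $e$ is $\kappa(\theta)$-accessible.

Let $\mathcal A$ consist of the tripotents of the first kind, together with those of the second kind for $\theta=\frac14$. By (F7), the map $h\mapsto(\psi_e(h))_{e\in\mathcal A}$ embeds $E$ isomorphically in $\ell_\infty(\mathcal A)$, with an absolute constant. We identify $E$ with its image, and put $v=f(z)$. Proposition \ref{p chord} provides contractions $\Lambda^s:Y\to\ell_\infty(\mathcal A)$ with
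$$\Lambda^s(f(x)-v)=x-z+O(s^{\beta_0}\|x-z\|)\qquad(\|x-z\|\le s).$$

Let $b$ be tangent at $v$, and choose $x_t\in U$ with $f(x_t)=v+tb+o(t)$. By the last estimate, $(x_t-z)/t$ converges as $t\downarrow0$ to some $Db\in E$, and $\Lambda^sb=Db+O(s^{\beta_0}\|b\|)$. The map $D$ preserves distances. Since $Db$ is tangent at $z$, we have $\|z-Db\|\geq1$.

Take $x_1,x_2$ from Lemma \ref{l span}, and write $\frac2s(2v-f(x_1)-f(x_2))=b+cv$ with $b$ tangent. Here $b$ and $c$ are bounded. For $s\le s'\le2s$ we get
$$c\,\Lambda^{s'}v=z-Db+O(s^{\beta_0}).$$
Thus $|c|$ is bounded below, and both $\|\Lambda^{s'}v-\Lambda^sv\|$ and $\dist(\Lambda^sv,E)$ are $O(s^{\beta_0})$. Every vector is the sum of a tangent vector and a multiple of $v$, with norms controlled by its own. Hence $\Lambda^s$ converges in norm, at the rate $s^{\beta_0}$, to an operator $\Lambda:Y\to E$ satisfying \eqref{e derivative}.

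By \eqref{e tangent}, $\Lambda$ is isometric on a closed hyperplane, so its range is closed. The range is dense by Lemma \ref{l span}. Suppose $\Lambda n=0$ with $n\neq0$. By \eqref{e tangent}, we may assume $q'(-n)<0$. Then every line $b+\mathbb Rn$ contains a tangent vector. So every element of $E=\Lambda(Y)$ is tangent at $z$, which is false for $z$ itself. Thus $\Lambda$ is bijective.

Let $e$ be $\kappa$-accessible for some $\kappa$. By Lemma \ref{l span} applied to $\omega\Lambda^{-1}-\psi_e$, the functionals $\omega$ of Proposition \ref{p chord} converge to $\psi_e\Lambda$ as $s\to0$. Hence $\|\psi_e\Lambda\|\le1$, and the last statement follows. Up to sign, accessible tripotents are dense among all minimal tripotents, by the first paragraph and (F7). Therefore $\|\Lambda\|\le1$.
\end{proof}

For $z\in Z\cap U$ we put $T_z=\Lambda_z^{-1}$. For $x\in U\setminus Z$, let $T_x$ be the linear part of the affine map given by Proposition \ref{p elementary}. Thus $T$ is the derivative of $f$ along the sphere at every point, and it is locally constant outside $Z$. We now fix $z_0\in Z\cap U$.

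\begin{lemma}\label{l glue}
For every elementary $x$ near $z_0$, there is $z\in Z$ with $\|z-x\|\le\dist(x,Z)$ and $T_z=T_x$.
\end{lemma}

\begin{proof}
Let $d=1-\|x^C\|>0$, so that $d\le\dist(x,Z)$. Write $x=e+w$, where $e\in E\cap C$ is a peak. Put $z=e+g(w)$, with $g(t)=\min\{t/(1-d),1\}$. Then $\|z-x\|\le d$ and $\|z_C\|=\|z^C\|=1$, so $z\in Z$.

For $0<t\le1$, the point $x_t=z+t(x-z)$ satisfies $\|x_t^C\|\le1-td$. Hence $f$ agrees with a single affine map, with linear part $T_x$, on all the sets $S(E)\cap B(x_t,td/4)$. The same holds near $x_t+(\lambda-1)e$ for unimodular $\lambda$ close to $1$, and by continuity at $z+(\lambda-1)e$.

Let $R=\Lambda_zT_x$ and $k=Rz-z$. For small $h$, apply \eqref{e derivative} to $x_t$ and to the normalization of $x_t+th$, and let $t\to0$. We obtain $Rh-h=\sigma k$, where $\sigma\geq\psi_e(h)$ is a cluster point of $(\|x_t+th\|-1)/t$. If $k\neq0$, then $\sigma$ is linear in $h$, and so equals $\psi_e(h)$. In any case $Rh=h+\psi_e(h)k$.

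The last statement of Proposition \ref{p derivative}, for the points $p=z+(\lambda-1)e$, now gives $\varphi_e(k)=0$. Fix $\lambda\neq1$ close to $1$. By \eqref{e tangent}, $T_x$ is isometric on $\ker\psi_{\lambda e}$, so $R$ is contractive there. The vectors $R^n(i\lambda e)=i\lambda e+n\psi_e(i\lambda e)k$ all lie in this hyperplane. They are therefore bounded, and $k=0$.
\end{proof}

Step 3 of the next proof uses the three-point identity behind the rigidity of infinitesimal Euclidean motions (compare \cite{Jo}).

\begin{proposition}\label{p Z}
Near $z_0$, the map $f$ agrees with an affine homeomorphism from $E$ onto $Y$.
\end{proposition}

\begin{proof}
By an \emph{arc} we mean the radial projection of a short segment to a unit sphere. Consider the statement
\begin{equation}\tag{H$_\beta$}
\|T_x-T_y\|\le K\|x-y\|^\beta\quad\hbox{for all }x,y\in S(E)\hbox{ near }z_0.
\end{equation}
It suffices to verify it for $x,y\in Z$. Indeed, if the arc from $x$ to $y$ misses $Z$, then $T_x=T_y$. Otherwise both points are within $K\|x-y\|$ of $Z$, and Lemma \ref{l glue} applies. By integration along arcs, (H$_\beta$) implies
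\begin{equation}\label{e taylor}
\|f(y)-f(x)-T_x(y-x)\|\le K\|y-x\|^{1+\beta}.
\end{equation}
If $\beta>1$, then $T$ is constant near $z_0$, and we are done. We shall prove (H$_{\beta_0}$), and that (H$_\beta$) implies (H$_{2\beta}$).

For $p\in S(E^{**})$ near $z_0$, put $F(p)=Qf(jp)\in Y^{**}$. This is a $1$-Lipschitz extension of $f$. We use the same letter for an operator and its second adjoint.\smallskip

\emph{Step 1: {\rm(H$_{\beta_0}$)} holds.} Let $z,z'\in Z$ and $s=\|z-z'\|$. By \eqref{e derivative}, $(\Lambda_z-\Lambda_{z'})(f(x)-f(z))=O(s^{1+\beta_0})$ for $\|x-z\|\le s$. Lemma \ref{l span} gives
$$\|I-\Lambda_{z'}T_z\|\le K(1+\|T_z\|)s^{\beta_0}.$$
Taking $z=z_0$, we see that $T$ is bounded on $Z$ near $z_0$. Then (H$_{\beta_0}$) follows.\smallskip

\emph{Step 2: $R=\Lambda_zT_x$ is an isometry for $z\in Z$ and $x\in S(E)$ near $z_0$.} By Lemma \ref{l glue} we may assume $x\in Z$. There is a decomposition $E^{**}=M_1\oplus^\infty M_2$ into ideals for which both components of $x$ and of $z$ have norm one. Indeed, if $C_1$ and $C_2$ contain peaks of $x$ and $z$, then one of $C_1$, $C_2$, $C_1+C_2$ serves as $M_1$. Let $\theta$ be $I$ on $M_1$ and $-I$ on $M_2$.

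Suppose $h=h_1+h_2$ and $\|h-\theta x\|\le1$. For small $t>0$, the points $x-th_1$ and $x+th_2$ lie in $S(E^{**})$, and their difference is $th$. Since $F$ is $1$-Lipschitz, \eqref{e derivative} gives $\|Rh\|\le\|T_xh\|\le\|h\|$. Likewise $\|R^{-1}h\|\le\|h\|$ when $\|h-\theta z\|\le1$. As $R$ is close to $I$, it preserves norms on $B(\theta z,\frac78)$.

In any factor $C$, choose $e$ with $\psi_e(\theta z)$ close to $\|z_C\|$. By Lemma \ref{l moebius}$(a)$, the regular element $\frac12e+\frac14P_0(e)\theta z$ lies in that ball. Lemma \ref{l continuation} now gives $\|R^{-1}\|\le1$. By symmetry, $\|R\|\le1$.\smallskip

\emph{Step 3: linearization on a factor.} Assume (H$_\beta$), and fix $z\in Z$ near $z_0$. For $p\in S(E^{**})$ near $z$, write $jp=(x_i)$ with $x_i\in U$. Then $R_p=(\Lambda_zT_{x_i})$ is a surjective isometry of $\widehat E$, and $\|R_p-I\|\le K\|p-z\|^\beta$. By \eqref{e taylor}, the map
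$$u(p)=\Lambda_zF(p)-p$$
has derivative $A_p=Q(R_p-I)j$ along the sphere.

Suppose $\psi_e$ norms $h\in E^{**}$. The numbers $\psi_eQ(R_p^{\pm1}-I)jh$ are non-positive, and their sum is $\psi_eQR_p^{-1}(R_p-I)^2jh$. Hence $|\psi_e(A_ph)|\le K\|p-z\|^{2\beta}\|h\|$. For $\|p-z\|=O(\sigma)$ we deduce that
\begin{align}
\psi_e(A_pw)&=O(\sigma^{2\beta}\|w\|)&&(w\in\mathbb Re+E_0^{**}(e)),\label{e k1}\\
\langle A_pk,k\rangle&=O(\sigma^{2\beta}\|k\|^2)&&(k\in E_2^{**}(e)+E_1^{**}(e)).\label{e k2}
\end{align}
Indeed, \eqref{e k1} follows by taking $h\in e+\mathcal B_{E_0^{**}(e)}$. It gives the estimate \eqref{e k2} for $k$ in a block, by spectral decomposition. Polarizing, we get $\langle A_pe_1,e_2\rangle+\langle A_pe_2,e_1\rangle=O(\sigma^{2\beta})$ for minimal $e_1,e_2$ in one factor. Now (F2) yields \eqref{e k2}.

Fix a minimal $e\in C$, and put $m_\sigma=z-\sigma z_C$. Since $\|z^C\|=1$, the convex set $m_\sigma+\sigma\mathcal B_C$ lies in $S(E^{**})$. Let $u_\sigma(h)=u(m_\sigma+h)-u(m_\sigma)$. For $h\in C$ with $\|h\|\le\sigma/2$, put $h'=h-P_0(e)h$. Integrating \eqref{e k2} along segments, we see that
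$$\langle u_\sigma(h'),h'\rangle,\qquad\langle u_\sigma(\sigma e),\sigma e\rangle,\qquad\langle u_\sigma(h')-u_\sigma(\sigma e),h'-\sigma e\rangle$$
are all $O(\sigma^{2+2\beta})$. By \eqref{e k1}, $\psi_e(u_\sigma(h)-u_\sigma(h'))=O(\sigma^{1+2\beta})$. Therefore
$$\psi_e(u_\sigma(h))=l_\sigma(h)+O(\sigma^{1+2\beta}),\qquad\hbox{where }l_\sigma(h)=-\sigma^{-1}\langle u_\sigma(\sigma e),h'\rangle.$$
Here $l_\sigma$ is a linear functional on $C$, of norm $O(\sigma^\beta)$. The ball $m_{2\sigma/3}+\frac\sigma6\mathcal B_C$ is contained in $m_\sigma+\frac\sigma2\mathcal B_C$. Comparing the two approximations on it, we get $\|l_\sigma-l_{2\sigma/3}\|=O(\sigma^{2\beta})$. Summing a geometric series gives $\|l_\sigma\|=O(\sigma^{2\beta})$. With $\omega=\psi_e\Lambda_z$, we have shown that
\begin{equation}\label{e linear}
\omega\big(F(m_\sigma+h)-F(m_\sigma)\big)=\psi_e(h)+O(\sigma^{1+2\beta})\qquad(h\in C,\ \|h\|\le\sigma/2).
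\end{equation}
The constants do not depend on $e$, $C$ or $z$.\smallskip

\emph{Step 4: {\rm(H$_{2\beta}$)} holds.} Let $z'\in Z$ be near $z_0$, and put $\sigma=8\|z-z'\|$. By Step 2, $\omega T_{z'}=\psi_{e'}$ for a minimal tripotent $e'$. It lies in $C$, because $\|\psi_e-\psi_{e'}\|<2$. Put $a=(1-\sigma)z_C$, and let $h\in C$ with $\|h\|\le\sigma/4$. Applying \eqref{e linear} at $z$ and at $z'$, we obtain
\begin{align*}
\omega F(a+h+z^C)-\omega F(a+z^C)&=\psi_e(h)+O(\sigma^{1+2\beta}),\\
\omega F(a+h+z'^{\,C})-\omega F(a+z'^{\,C})&=\psi_{e'}(h)+O(\sigma^{1+2\beta}).
\end{align*}
Integrating \eqref{e k1} along the arc from $z^C$ to $z'^{\,C}$ in $S(C^\perp)$, we see that the left-hand sides differ by $O(\sigma^{1+2\beta})$. Hence $\|\psi_e-\psi_e\Lambda_zT_{z'}\|=O(\sigma^{2\beta})$ for every $e$. Thus $\|I-\Lambda_zT_{z'}\|\le K\|z-z'\|^{2\beta}$, as required.
\end{proof}

This completes the proof of Theorem \ref{t main}$(a)$.

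\subsection{Complex target spaces and linearity}\label{ss complex}

\begin{proof}[Proof of Theorem \ref{t main}$(b)$]
Let $T$ be the linear part of the extension. Let $\varphi$ be a complex functional norming some $x\in U$. We apply \eqref{e tangent} at the points $\lambda x$, with $\lambda$ near $1$. It shows that $T$, and hence $T^{**}$, is isometric on the kernel of $\re(\overline\lambda\varphi)$. So for some $\varepsilon>0$, $T^{**}$ preserves norms on the open cone
$$\Omega=\{h\in E^{**}:|\re\varphi(h)|<\varepsilon|\im\varphi(h)|\}.$$

Put $R_t=T^{-1}\lambda_tT=(\cos t)I+(\sin t)R_{\pi/2}$. Each factor $C$ contains a minimal tripotent on which $\re\varphi$ vanishes, and this tripotent lies in $\overline\Omega$. By Lemma \ref{l open}, $\Omega$ contains a regular element $h$ with $e(h)\in C$. For small $t$, $R_t$ preserves norms near $h$.

By Lemma \ref{l continuation}, $\psi_eR_t$ is extreme for every minimal $e\in C$ and all small $t$. Thus $\psi_eR_t=\langle\cdot,(\cos t)e+(\sin t)k\rangle$ for some $k\in\mathcal F$. By analyticity, $(\cos t)e+(\sin t)k$ is a minimal tripotent for all $t$. As $C$ was arbitrary, every $R_t$ is contractive, and hence isometric.

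Given $h\in E$, choose $t$ with $\re\varphi(R_th)=0$. Then $\|Th\|=\|TR_th\|=\|R_th\|=\|h\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}$(c)$]
If $U=S(E)$, then $f(U)$ is open and closed in the connected set $S(Y)$. So the extension maps $\mathcal B_E$ onto $\mathcal B_Y$. It therefore preserves the centre, and is a linear isometry.

Suppose now that $E$ is prime and $Y$ is complex. By $(b)$, $f(x)=T(x+a)$ for a linear isometry $T$. Assume $a\neq0$, and fix $x\in U$. The closed ideals
$$\{y\in E:y_C=0\hbox{ whenever }a_C\neq0\}\quad\hbox{and}\quad\{y\in E:y_C=0\hbox{ whenever }a_C=0\}$$
intersect trivially, and the second contains $a$. So the first is zero, and (F4) gives $\sup\{\|x_C\|:a_C\neq0\}=1$. By \eqref{e near}, there are regular points $p=e+(1-\delta)P_0(e)x\in S(E^{**})$ arbitrarily close to $x$, with $e\in C$ and $a_C\neq0$.

Using $j$, we see that $\|p'+a\|=1$ for all $p'\in S(E^{**})$ near $x$. A functional norming $p+a$ thus has a local maximum on the sphere at $p$. By Lemma \ref{l moebius}$(b)$ it is $\pm\psi_e$, and the points $\lambda p$ exclude the negative sign. Hence $\psi_e(a)=0$. The same holds for all minimal tripotents near $e$. So $a_C=0$ by (F7), a contradiction.
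\end{proof}

\end{document}
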